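# $CP$ violation from the dimension-6 $b$ Yukawa coupling: baryogenesis despite strong sphalerons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complex bottom Yukawa coupling in the Standard Model effective field theory (SMEFT) has been found to supply at most $4\%$ of the observed baryon asymmetry $Y_B^{\rm obs}$. We show that, for a slow bubble wall and a strong transition, it can supply all of it. We fix the $CP$-violating source by detailed balance, without the vev-insertion approximation, and solve the diffusion equations with Gauss's law imposed on both sides of the wall. Hypercharge screening and the top mass produce a weak-sphaleron bias that survives arbitrarily fast strong sphalerons. We obtain this bias in closed form and then include washout exactly. For wall velocity $v_w=0.01$, temperature $72$ GeV and Higgs background $216$ GeV, we find $|Y_B|\simeq11\,|\tilde\kappa_b|\,Y_B^{\rm obs}$, where $\tilde\kappa_b$ is the $CP$-odd $hb\bar b$ coupling. The required $|\tilde\kappa_b|\simeq0.09$ satisfies the present electron EDM bound without cancellations and leaves Higgs rates SM-like. No $CP$ violation in $h\to\tau^+\tau^-$ is needed.

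## I. Introduction

Two findings shape the present view of electroweak baryogenesis from dimension-six Yukawa terms:

- Fuchs, Losada, Nir and Viernik [1] found that only the $\tau$ can produce $Y_B^{\rm obs}$. The $b$ reached $4\%$ of it, and $t$ and $b$ together $12\%$. A later global fit also found the quarks insufficient [2]. The reason is that strong sphalerons erase quark chirality before weak sphalerons can act on it.
- The vev-insertion source used in those studies was subsequently shown to cancel [3,4]. With the semiclassical force in its place, light fermions give far smaller asymmetries still [5]. See Ref. [6] for a review.

In this work we show that the $b$ quark is nevertheless a viable stand-alone source. Three effects are responsible, and each has a history:

- A moving phase biases the collisions that flip chirality. This is the source of spontaneous baryogenesis [7–9].
- Fermion masses lift the strong-sphaleron cancellation, as Giudice and Shaposhnikov observed [10].
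- Hypercharge is screened [11]. Cline and Kainulainen [12] showed that screening matters when mobilities differ, and that a quark cloud then induces a lepton cloud. They included no reactions and found corrections of at most a factor of about two.

Transfer of a quark asymmetry to leptons by the $\tau$ Yukawa coupling was studied in Ref. [13]. Bottom transport with a large extra Yukawa coupling and a vev-insertion source was studied in Ref. [14].

What is new here is the solution of the screened network with its reactions, matched across the wall, and its consequence for a $b$ Yukawa coupling of SM size. Once strong sphalerons equilibrate, screening is one of the leading effects rather than a correction.

Section II defines the couplings and Section III derives $Y_B$. Sections IV and V give the EDM and Higgs constraints. Results are in Section VI and conclusions in Section VII. The appendices contain the inputs and intermediate numbers.

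## II. Dimension-six complex Yukawa terms

We use the parameters of Ref. [1] and modify only the $b$ coupling. In a Higgs background $\phi$, the effective Yukawa coupling is

$$
y(\phi)=y_b\left[1+(T_R+iT_I)\frac{\phi^2}{v^2}\right],\qquad T_{R,I}=\frac{v^2X_{R,I}}{2\Lambda^2y_b},\qquad v=246\ {\rm GeV}.
\tag{2.1}
$$

The $hb\bar b$ coupling, normalized to its SM value, is

$$
\kappa_b+i\tilde\kappa_b=\frac{1+3(T_R+iT_I)}{1+T_R+iT_I}.
\tag{2.2}
$$

The $b$ mass fixes $y_b|1+T_R+iT_I|=y_b^{\rm SM}$. Therefore $y_b^2T_I=(y_b^{\rm SM})^2\tilde\kappa_b/2$, and

$$
{\rm Im}(y^*dy)=\tfrac12(y_b^{\rm SM})^2\,\tilde\kappa_b\;d(\phi^2/v^2).
\tag{2.3}
$$

## III. The baryon asymmetry $Y_B$

As in Ref. [1], we assume that additional fields make the transition strongly first order and play no other role. The wall is planar and sits at $z=0$. In its rest frame the plasma flows with velocity $v_w$ into the broken phase, $z>0$, where $\phi=\phi_N$. Number densities are measured in units of $T^2/6$.

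### A. The source

Expanding the Higgs field about $\phi(z)$ gives three kinds of chirality-changing vertex: the mass insertion $y\phi/\sqrt2$, three Goldstone vertices proportional to $y$, and a radial vertex proportional to $d(y\phi)/d\phi$. We add their rates incoherently and take the rest of the plasma to be in local equilibrium, as is standard.

Consider one vertex, with coefficient $c=|c|e^{-i\theta}$, at second order in $c$. Suppose that $\dot\theta$ changes little during one collision. A transition that creates a $b_R$ then absorbs energy $\dot\theta$ from the background, and the inverse transition returns it.

Let $A$ be the net chemical potential of the particles created. Detailed balance fixes the ratio of the two rates to be $e^{(\dot\theta-A)/T}$. The net production rate is therefore

$$
\gamma\,(\dot\theta-A).
\tag{3.1}
$$

A single coefficient $\gamma\propto|c|^2$ governs both source and relaxation. The argument uses no thermal widths and no expansion of the Kadanoff–Baym equations, so it does not rely on the term that cancels in Refs. [3,4]. This source can vanish only if the flip rate vanishes. It requires a wall thicker than the size of a collision, about $1/(g_sT)$.

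We write the total flip rate as

$$
\gamma_b=|y|^2T\left(c_Y+c_M\frac{\phi^2}{2T^2}\right).
\tag{3.2}
$$

The four real Higgs components share $c_Y$ equally. For the radial one, ${\rm Im}(c^*dc)$ is three times larger than for the others, so their average weight is $3/2$. Integrating the source across the wall with Eq. (2.3) gives the injected flux, up to a sign convention:

$$
J=v_wT\,(y_b^{\rm SM})^2\,\frac{\tilde\kappa_b}{2}\,\frac{\phi_N^2}{v^2}\left(\frac32c_Y+c_M\frac{\phi_N^2}{4T^2}\right).
\tag{3.3}
$$

This does not depend on the wall profile. The semiclassical force is a total derivative at this order and adds nothing to $J$.

We define the efficiency $\eta$ as the final baryon flux divided by $J$. Then

$$
Y_B=\eta\,\frac{J}{v_w}\,\frac{T^2}{6s},\qquad s=\frac{2\pi^2}{45}\,106.75\;T^3.
\tag{3.4}
$$

### B. Particle dynamics

The species are $q_a,u_a,d_a,\ell_a,e_a$ ($a=1,2,3$) and $H$, with statistical weights $k=6,3,3,2,1$ and $4$. Their hypercharges form a vector $Y$. Each reaction is a linear form on the chemical potentials:

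$$
\begin{aligned}
R_t\cdot\mu&=\mu_t-\mu_{q_3}-\mu_H,& R_b\cdot\mu&=\mu_b-\mu_{q_3}+\mu_H,\\
R_\tau\cdot\mu&=\mu_{e_3}-\mu_{\ell_3}+\mu_H,& R_w\cdot\mu&=\textstyle\sum_a(3\mu_{q_a}+\mu_{\ell_a}),\\
R_s\cdot\mu&=\textstyle\sum_a(\mu_{u_a}+\mu_{d_a}-2\mu_{q_a}).
\end{aligned}
\tag{3.5}
$$

Here $w$ and $s$ denote weak and strong sphalerons. All five forms annihilate $Y$. We make the following approximations:

- Transport is linear and diffusive, and gauge charges are locally neutral.
- The top Yukawa interaction, strong sphalerons, $W$ exchange and exchange with the Higgs condensate are in equilibrium. They act over tens of $1/T$, whereas the profiles below extend over at least $400/T$. The wall is also thin on the latter scale.
- Only the top mass is kept in the susceptibilities.
- The diffusion constants are $D_q$ for quarks, $D_L$ and $D_R$ for lepton doublets and singlets, and $D_h$ for the Higgs. Behind the wall, Higgs and isospin charge diffuse with $D_q$.

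Let $E$ be the space of vectors annihilated by $R_t$ and $R_s$. The chemical potentials lie in $E$. The vectors of $E$ are also the charges conserved by these fast reactions, so all equations below are understood as contracted with vectors of $E$.

**Susceptibilities.** Ahead of the wall the densities are $\chi\mu$, with $\chi={\rm diag}(k_i)$.

Behind the wall we also need the isospin potential $\mu_3$ and the potential $\zeta=\mu_H-\mu_3/2$ of the neutral Higgs component. In units of $T^2/12$, the quadratic part of the pressure is

$$
\sum_ik_i\mu_i^2+11\mu_3^2+\xi\zeta^2-6\delta\left(\mu_t-\frac{\zeta}{2}\right)^2,\qquad \xi=\frac{6\phi_N^2}{T^2}.
\tag{3.6}
$$

The $11$ counts the isospin of fermions, Higgs and $W$ bosons ($6+1+4$). The term in $\xi$ comes from the kinetic energy of the condensate. The last term is the reduction of the top-number susceptibility by the top mass:

$$
1-\delta=\frac{6x^2}{\pi^2}\sum_{n\ge1}(-1)^{n+1}K_2(nx),\qquad x=\frac{m_t(\phi_N)}{T}.
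$$

Isospin neutrality makes Eq. (3.6) stationary in $\mu_3$. Eliminating $\mu_3$ gives $\chi={\rm diag}(k_i)+K$, where

$$
\mu\cdot K\mu=44\mu_H^2-6\delta\mu_t^2-\frac{(44\mu_H-3\delta\mu_t)^2}{44+\xi-3\delta/2}.
\tag{3.7}
$$

For $\delta=0$ this amounts to replacing the Higgs weight by $k_*=4+44\xi/(44+\xi)$. As a check, inserting $k_*$ in the equilibrium ratio $B/(B-L)=(24+k_*)/(66+13k_*/4)$ gives $4(77T^2+27\phi_N^2)/(869T^2+333\phi_N^2)$, the result of Ref. [15].

The condensate can absorb any charge carried by the neutral Higgs. A vector $u\in E$ defines a charge that it cannot absorb once we add the isospin component $2u_H$. This turns $Y$ into electric charge. The same space $E$ thus describes both phases.

**Transport equations.** Let $\Phi$ be the hypercharge potential and $\nu=\mu+Y\Phi$ the electrochemical potentials. Advection, diffusion and drift give the flux $j=v_w\chi\mu-\sigma\nu'$. The matrix $\sigma$ is $\chi$ with each block multiplied by its diffusion constant.

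Neutrality, $Y\cdot\chi\mu=0$, determines $\Phi$ and gives

$$
\chi\mu=\chi^\perp\nu,\qquad \chi^\perp=\chi-\frac{(\chi Y)(\chi Y)^T}{Y\cdot\chi Y}.
\tag{3.8}
$$

The screened equations are therefore

$$
j=v_w\chi^\perp\nu-\sigma\nu',\qquad
j'=-\Gamma\nu+JR_b\,\delta(z),\qquad
\Gamma=\sum_{\alpha=b,\tau,w}\gamma_\alpha R_\alpha R_\alpha^T.
\tag{3.9}
$$

The coefficients are constant on each side, and $\gamma_w=0$ for $z>0$. The potential $\nu$ is continuous at the wall, the densities are bounded, and $j(-\infty)=0$.

### C. The asymmetry without washout

We first work to lowest order in the slow rates, which requires $\gamma_\alpha D\ll v_w^2$. Then $j=0$ ahead of the wall and $j=JR_b$ behind it.

The bounded solution for $z>0$ is constant. Up to a gauge shift along $Y$, it is

$$
\nu=\frac{J}{v_w}\,\mu^b,\qquad \chi\mu^b=R_b .
\tag{3.10}
$$

The vector $\mu^b$ has no lepton components. We need three of its projections:

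$$
h=\mu^b_H,\qquad \omega=3\sum_a\mu^b_{q_a},\qquad Y_q=\sum_{\rm quarks}k_iY_i\mu^b_i .
$$

Far ahead of the wall the densities vanish, so $\nu\to Y\Phi_\infty$. Contracting $j=0$ with $Y$ shows that $Y\cdot\sigma\nu$ is constant for $z<0$. Hence

$$
\Phi_\infty=\frac{J}{v_w}\,\frac{D_qY_q+2D_hh}{\Sigma_Y},\qquad
\Sigma_Y=\tfrac{11}{2}D_q+D_h+\tfrac32D_L+3D_R .
\tag{3.11}
$$

Next take $u\in E$ equal to $1/4$ on every quark, $1/2$ on every lepton doublet, and zero otherwise. Ahead of the wall $\chi u=R_w+\frac34R_s$, so $u\cdot\chi\mu=R_w\cdot\mu$. Integrating $u\cdot j=0$ gives

$$
v_w\int_{-\infty}^0R_w\cdot\mu\,dz=u\cdot\sigma\,[\nu(0)-Y\Phi_\infty]
=\frac{J}{v_w}D_q\omega+\frac32(D_L-D_q)\Phi_\infty .
\tag{3.12}
$$

The baryon flux is $-3\gamma_w\int R_w\cdot\mu\,dz$. We obtain

$$
\boxed{\;\eta=-\frac{3\gamma_w}{v_w^2}\left[D_q\,\omega+\frac32(D_L-D_q)\,\frac{D_qY_q+2D_hh}{\Sigma_Y}\right]\;}
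\tag{3.13}
$$

The two terms have different origins.

- **Top mass.** Contracting $\chi\mu^b=R_b$ with the quark part of $u$ gives $\omega=\frac32\delta(\mu_t-\zeta/2)$. For $\delta=0$ it vanishes, which is the strong-sphaleron cancellation [10].
- **Screening.** The quark and Higgs cloud carries hypercharge. The mobile leptons neutralize it, and strong sphalerons do not act on them.

The screening term survives at $\delta=0$. In that case $h=8/(7k_*+18)$ and $Y_q=-k_*h/2$, so

$$
\eta_{\delta=0}=\frac{18\gamma_w}{v_w^2}\,\frac{(D_L-D_q)(k_*D_q-4D_h)}{(7k_*+18)\,\Sigma_Y}.
\tag{3.14}
$$

Equation (3.13) holds for infinitely fast strong sphalerons and grows as $1/v_w^2$. A finite strong-sphaleron rate $\gamma_s$ adds a term of order $\gamma_w/\gamma_s\sim10^{-4}$, which has no such growth.

As a further check, the same steps for a $\tau$ source give a screening enhancement of $1.7$, in agreement with Ref. [12].

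### D. The asymmetry with washout

The growth in Eq. (3.13) stops when $\gamma_\alpha D\sim v_w^2$. We now solve Eq. (3.9) for arbitrary slow rates. On each side define

$$
M(p)=p^2\sigma+p\,v_w\chi^\perp-\Gamma .
\tag{3.15}
$$

On $E$, the symmetric matrix $\sigma$ is positive definite, while $\chi^\perp$ and $\Gamma$ are symmetric and non-negative. For any null vector $u$, the quadratic $u^\dagger M(p)u=0$ has real roots, so all roots of $\det M$ are real.

For $p>0$, $M(p)$ increases strictly from $-\Gamma$ and eventually becomes positive. The number of positive roots therefore equals the rank of $\Gamma$. There are three ahead of the wall and two behind it.

**Behind the wall.** The decaying solutions are $u\,e^{-pz}$ with $M(p)u=0$. A solution linear in $z$ must grow along $Y$, and is excluded because $Y\cdot j=0$.

There is also a constant solution. Its flux is a combination of the $R_\alpha$, because $j(-\infty)=0$. The conditions $R_b\cdot\nu=R_\tau\cdot\nu=0$ fix it up to normalization and a gauge shift. Thus

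$$
\nu=\frac1{v_w}\sum_{n=0,b,\tau}c_n\,\nu^n e^{-p_nz},\qquad
j=\sum_nc_n\,e^{-p_nz}\sum_\alpha r^n_\alpha R_\alpha ,
\tag{3.16}
$$

with $p_0=0$ and $r^0_w=1$. One weak sphaleron changes baryon number by three, so $\eta=3c_0/J$.

**Ahead of the wall.** Let $u_m$ be the null vector at a positive root $p_m$. Equation (3.9) gives

$$
\frac{d}{dz}\Big[e^{p_mz}\,u_m\cdot(j+p_m\sigma\nu)\Big]=e^{p_mz}\,u_m\cdot M(p_m)\nu=0 .
$$

The bracket vanishes at $-\infty$, and so it vanishes at the wall. Using $j(0^-)=j(0^+)-JR_b$, we find

$$
\boxed{\;u_m\cdot\big[\,j(0^+)+p_m\sigma\nu(0)\,\big]=J\,u_m\cdot R_b\;}\qquad m=w,b,\tau,
\tag{3.17}
$$

where $\sigma$ takes its symmetric-phase value. These three linear equations determine the three $c_n$. They are exact in $\gamma_b$, $\gamma_\tau$ and $\gamma_w$. Appendix B writes them out.

## IV. The electron EDM $d_e$

The present limit is $|d_e|<4.1\times10^{-30}\,e\,$cm at $90\%$ C.L. [16]. The $b$-quark Barr–Zee contribution is known with next-to-leading QCD logarithms [17].

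We evaluate Eqs. (36) and (38) of Ref. [17] with $\alpha(m_b)=1/132$, $\alpha_s(m_b)=0.22$ and $m_b(m_h)=2.8$ GeV. This gives

$$
|d_e|\simeq3.3\times10^{-29}\,|\tilde\kappa_b|\ e\,{\rm cm},\qquad |\tilde\kappa_b|\lesssim0.12 .
\tag{4.1}
$$

The bound lies between the fixed-order values $0.086$ and $0.15$ quoted there. Hadronic EDM limits on $\tilde\kappa_b$ are weaker [18].

## V. Higgs production and decay

On the circle $\kappa_b^2+\tilde\kappa_b^2=1$, the $h\to b\bar b$ width has its SM value [1]. Inverting Eq. (2.2) on this circle gives

$$
T_I=\frac{2\tilde\kappa_b}{10-6\kappa_b},\qquad T_R=-\frac{4(1-\kappa_b)}{10-6\kappa_b}.
\tag{5.1}
$$

For $\kappa_b>0$ and $|\tilde\kappa_b|\le0.12$, the bottom loop changes gluon fusion by less than $0.1\%$, according to Eq. (5) of Ref. [2]. The LHC therefore adds no constraint. In this range $|y(\phi)|^2$ differs from $(y_b^{\rm SM})^2$ by about $1\%$, which we neglect in the rates.

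## VI. Results

We consider two transitions. Point A has the temperature and Higgs background of Ref. [1]. Point B is stronger, with $\phi_N/T=3$.

| | A | B |
|---|---|---|
| $T,\ \phi_N$ (GeV) | $88,\ 152$ | $72,\ 216$ |
| $\xi,\ \delta$ | $17.9,\ 0.18$ | $54,\ 0.43$ |
| $J/(v_wT\tilde\kappa_b)$ | $5.97\times10^{-6}$ | $2.69\times10^{-5}$ |
| Top-mass term in the bracket of Eq. (3.13), times $T$ | $-0.137$ | $-0.428$ |
| Screening term in that bracket, times $T$ | $-0.090$ | $-0.253$ |
| $\eta$ from Eq. (3.17), $v_w=0.01$ | $5.1\times10^{-3}$ | $1.01\times10^{-2}$ |
| $\lvert Y_B\rvert/(\lvert\tilde\kappa_b\rvert Y_B^{\rm obs})$ | $1.3$ | $11$ |
| $\lvert Y_B\rvert/Y_B^{\rm obs}$ at $\lvert\tilde\kappa_b\rvert=0.12$ | $0.15$ | $1.4$ |

The two terms in Eq. (3.13) add constructively. The sign of $Y_B$ is set by the sign of $T_I$.

**Point A.** The result of Ref. [1], obtained at $v_w=0.05$, corresponds to a coefficient $0.22$ in the second-to-last row. At that velocity Eq. (3.13) gives a similar value, $0.16$. At $v_w=0.01$ the coefficient is $1.3$, six times that of Ref. [1], although our mass-flip rate is eight times smaller than the vev-insertion one.

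**Point B.** The observed asymmetry is reached for

$$
|\tilde\kappa_b|\simeq0.09,\qquad |T_I|\simeq0.044,\qquad \Lambda/\sqrt{|X_I|}\simeq6.5\ {\rm TeV}.
\tag{6.1}
$$

This implies $|d_e|\simeq3\times10^{-30}\,e\,$cm, below the present limit.

**Sensitivity.** Repeating the steps of Appendix B at point B gives $\eta=6.8\times10^{-3}$ for $v_w=0.02$. For $v_w=0.01$ and $D_h=100/T$, the value used in Ref. [1], it gives $\eta=6.7\times10^{-3}$. Either change leaves $0.9\,Y_B^{\rm obs}$ at the EDM bound.

The flip rates are published estimates, not complete leading-order calculations, and we regard them as uncertain by about a factor of two. We have not quantified the effects of thermal masses or of differences among the quark diffusion constants. Equation (6.1) is therefore a demonstration of viability, not a precision prediction.

The scenario also needs a wall that is slow although the transition is strong. Like Ref. [1], we treat the wall parameters as inputs and do not construct the scalar sector that realizes them.

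## VII. Conclusions

We have reexamined baryogenesis from a dimension-six $b$ Yukawa term, with a source fixed by detailed balance and transport equations that obey Gauss's law. We conclude the following:

- Strong sphalerons do not remove the asymmetry from a $b$ source. The top mass and hypercharge screening leave the bias in Eq. (3.13), which grows as $1/v_w^2$ until washout sets in.
- The $4\%$ found in Ref. [1] is not a general limit. With standard rates, a slow wall and a strong transition, the $b$ alone gives $1.4\,Y_B^{\rm obs}$ at today's stronger EDM bound.
- A null result for $CP$ violation in $h\to\tau^+\tau^-$ would not exclude baryogenesis from third-generation dimension-six Yukawa terms.
- Without cancellations, point B predicts an electron EDM close to the present limit. An order-of-magnitude improvement would test it decisively.

## Appendix A: Benchmark values

We take $Y_B^{\rm obs}=8.59\times10^{-11}$, $(y_b^{\rm SM})^2=2.7\times10^{-4}$, $y_\tau^2=10^{-4}$ and $y_t=0.95$.

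**Diffusion.** $D_q=6/T$, $D_L=100/T$ and $D_R=380/T$ are from Ref. [1], and $D_h=20/T$ is from Ref. [19].

**Quark flips.** We use $c_Y=0.03$ [5] and $c_M=0.095$. The latter is the standard rate $m^2/(63T)$ [19], multiplied by the conversion factor $6$ of Ref. [5], Eq. (9). The vev-insertion value is $c_M=0.79$ [5]. Rescaling the QED flip rate $0.24\,\alpha m^2/T$ [20] by $\alpha\to C_F\alpha_s$ would give $c_M\simeq0.06$, which lowers $J$ at point B by $30\%$.

**Weak sphalerons.** The Chern–Simons diffusion rate $\Gamma_d=8\times10^{-7}T^4$ [21] gives $\gamma_w=3\Gamma_d/T^3=2.4\times10^{-6}T$.

**Tau flips.** We use $\gamma_\tau=y_\tau^2T\,(0.011+0.004\,\phi^2/2T^2)$. The first coefficient follows Ref. [22]. The second is our estimate from Ref. [20] with $\alpha\to\alpha_w$.

Set $T=1$ and $\epsilon_\alpha=\gamma_\alpha/v_w^2$. For $v_w=0.01$:

| | $\epsilon_b$ | $\epsilon_\tau$ | $\epsilon_w$ |
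|---|---|---|---|
| Ahead | 0.081 | 0.011 | 0.024 |
| Behind, A | 0.4636 | 0.017 | 0 |
| Behind, B | 1.2353 | 0.029 | 0 |

## Appendix B: The matching conditions

Let $P=p/v_w$ and $a_g=1/(1+PD_g)$. The equation $M(p)u=0$ is equivalent to

$$
(P\sigma+\chi)u=\sum_\alpha r_\alpha R_\alpha+\rho\,\chi Y,\qquad
R_\alpha\cdot u=\frac{Pr_\alpha}{\epsilon_\alpha},\qquad
\rho=\frac{Y\cdot\chi u}{Y\cdot\chi Y}.
$$

Define

$$
G_{\alpha\beta}=R_\alpha\cdot(P\sigma+\chi)^{-1}R_\beta,\qquad
x_\alpha=R_\alpha\cdot(P\sigma+\chi)^{-1}\chi Y,\qquad
\Delta=\sum_g(Y\cdot\chi Y)_g(1-a_g),
$$

where $g$ runs over the groups with a common diffusion constant. Then

$$
\rho=\frac{x\cdot r}{\Delta},\qquad \sum_\beta G_{\alpha\beta}r_\beta+x_\alpha\rho=\frac{Pr_\alpha}{\epsilon_\alpha}.
\tag{B1}
$$

**Ahead of the wall.** We project out $R_s$ and keep $R_t$ as a reaction with $\epsilon_t=\infty$. The nonzero entries are

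$$
\begin{gathered}
G_{tt}=G_{bb}=\tfrac7{18}a_q+\tfrac14a_h,\qquad G_{tb}=\tfrac1{18}a_q-\tfrac14a_h,\qquad G_{ww}=\tfrac94a_q+\tfrac32a_L,\\
G_{\tau\tau}=a_R+\tfrac12a_L+\tfrac14a_h,\qquad G_{b\tau}=-G_{t\tau}=\tfrac14a_h,\qquad G_{w\tau}=-\tfrac12a_L,\\
x_t=-x_b=\tfrac12(a_q-a_h),\qquad x_w=\tfrac32(a_q-a_L),\qquad x_\tau=\tfrac12(a_L+a_h)-a_R .
\end{gathered}
$$

The weights in $\Delta$ are $11/2,\,1,\,3/2,\,3$ for $g=q,h,L,R$. The three solutions of Eq. (B1) are:

| $m$ | $P$ | $r_t$ | $r_b$ | $r_w$ | $r_\tau$ | $\rho$ |
|---|---|---|---|---|---|---|
| $w$ | 0.05068 | −0.0673 | −0.0805 | 1 | −0.0094 | 0.1532 |
| $b$ | 0.03630 | 0.2278 | 1 | 0.0217 | 0.0355 | −0.0115 |
| $\tau$ | 0.007543 | 0.2628 | −0.3365 | 0.0707 | 1 | 0.1631 |

**Behind the wall.** Let $g$ now denote the inverse of the non-leptonic part of $\chi$ on $E$. We label by $b$ and $w$ the non-leptonic parts of $R_b$ and $R_w$, and by $H$ and $t$ the forms $\mu_H$ and $\mu_t$. For $K=0$ the entries of $g$, in units of $1/828$, are

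$$
\begin{gathered}
g^0_{bb}=480,\quad g^0_{bH}=144,\quad g^0_{bt}=24,\quad g^0_{HH}=126,\quad g^0_{Ht}=90,\\
g^0_{tt}=153,\quad g^0_{wt}=207,\quad g^0_{ww}=1863,\quad g^0_{wb}=g^0_{wH}=0 .
\end{gathered}
$$

In general $g=g^0-g^0K(1+g^0K)^{-1}g^0$.

For a form $f$, the response $\mu^f=gf$ has $Y_q=f\cdot Y-Y\cdot K\mu^f-2\mu^f_H$. With $\beta=\mu_b-\mu_{q_3}$, the responses are:

| | $\mu_H$ | $\beta$ | $\omega$ | $Y_q$ |
|---|---|---|---|---|
| A, $\mu^b$ | 0.05753 | 0.39789 | −0.02289 | −0.52580 |
| A, $\mu^H$ | 0.05225 | 0.00527 | 0.00575 | 0.07431 |
| A, $\mu^w$ | 0.00575 | −0.02864 | 2.32735 | 1.60316 |
| B, $\mu^b$ | 0.03255 | 0.41278 | −0.07133 | −0.61789 |
| B, $\mu^H$ | 0.03339 | −0.00084 | 0.01471 | 0.06113 |
| B, $\mu^w$ | 0.01471 | −0.08604 | 2.48138 | 1.80539 |
| $Y$ | 1/2 | −1/2 | 3/2 | 11/2 |

A mode $\nu^n$ has non-leptonic part $a_q(r_b\mu^b+r_\tau\mu^H+r_w\mu^w+\rho Y)$. Its lepton components are

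$$
\nu_{\ell_a}=\tfrac12a_L(r_w-\rho-r_\tau\delta_{a3}),\qquad \nu_{e_a}=a_R(r_\tau\delta_{a3}-\rho).
$$

Here $x_b=0$ and $x_\tau=(a_q+a_L)/2-a_R$. The non-leptonic weight in $\Delta$ is $9.422$ for A and $11.763$ for B. For the constant mode we choose the gauge $\rho=0$. The modes are:

| | $P$ | $r_b$ | $r_w$ | $r_\tau$ | $\rho$ |
|---|---|---|---|---|---|
| A, $0$ | 0 | 0.0101 | 1 | 0.3180 | 0 |
| A, $b$ | 0.12198 | 1 | 0 | 0.0047 | 0.00017 |
| A, $\tau$ | 0.00983 | −0.1329 | 0 | 1 | 0.1412 |
| B, $0$ | 0 | 0.1373 | 1 | 0.3136 | 0 |
| B, $b$ | 0.23073 | 1 | 0 | 0.0017 | 0.00003 |
| B, $\tau$ | 0.01351 | −0.0751 | 0 | 1 | 0.1204 |

**Matching.** Equation (3.17) becomes $\sum_nC_{mn}c_n=JP\,r_b/\epsilon_b$, with

$$
\begin{aligned}
C_{mn}={}&\sum_{\alpha=b,w,\tau}\frac{Pr_\alpha}{\epsilon_\alpha}\,r_\alpha^n
+(1-a_q)\big(r_t\nu_H+r_b\beta+r_w\omega+\rho Y_q\big)\\
&+(1-a_h)(r_b+r_\tau-r_t+2\rho)\,\nu_H\\
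&+(1-a_L)\Big[(r_w-\rho)\sum_a\nu_{\ell_a}-r_\tau\nu_{\ell_3}\Big]
+(1-a_R)\Big[r_\tau\nu_{e_3}-\rho\sum_a\nu_{e_a}\Big].
\end{aligned}
$$

The quantities $P,r,\rho,a_g,\epsilon$ belong to the symmetric-phase mode $m$. The quantities $r^n,\nu,\beta,\omega,Y_q$ belong to the broken-phase mode $n$. The terms containing $1-a_g$ sum to zero for $\nu=Y$, as gauge invariance requires.

With rows $(w,b,\tau)$ and columns $(0,b,\tau)$,

$$
C_A=\begin{pmatrix}3.6037&-0.06468&-0.2167\\0.1240&0.50272&0.0829\\0.2588&-0.02993&0.9677\end{pmatrix},\qquad
C_B=\begin{pmatrix}3.6393&-0.06823&-0.1816\\0.1819&0.48478&0.1037\\0.2500&-0.03311&0.9116\end{pmatrix}.
$$

The right-hand side is $J\,(-0.05039,\ 0.44812,\ -0.03134)^T$ in both cases. The solutions are

$$
\frac{(c_0,c_b,c_\tau)}{J}=\begin{cases}(0.00171,\ 0.892,\ -0.0053)&\text{for A},\\(0.00338,\ 0.924,\ -0.0018)&\text{for B}.\end{cases}
$$

The efficiencies in Section VI follow from $\eta=3c_0/J$.
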